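# A short proof that compressed primitivity in free groups is in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich proved that, for each fixed $r$, deciding whether a straight-line program represents a primitive element of the free group $F_r$ is in NP. His verifier runs Linton's algorithm for fully compressed subgroup membership. We give an elementary proof in which the verifier checks one identity in the free group and one integer determinant. The proof also works when $r$ is part of the input.

## 1. Introduction

Let $F=F_r$ be the free group on $x_1,\dots,x_r$. An element is *primitive* if it belongs to a basis of $F$. We write $|g|$ for the reduced length of $g\in F$.

A *program of length $n$* is a sequence of words $A_1,\dots,A_n$ in which $A_i=x_i$ for $i\le r$ and each later term is specified by a rule
$$A_i=A_j^{\pm1}A_k^{\pm1}\qquad(j,k<i).$$
It *computes* the words $A_i^{\pm1}$, which have length at most $2^n$, and it *represents* the element $A_n\in F$.

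This is the usual notion of a straight-line program, up to polynomial-time translation. A grammar of size $m$ gives a program of length $O(m+r)$ for the same element: split long right-hand sides, and pad short ones with $x_1x_1^{-1}$. Conversely, a program gives a grammar with one nonterminal for each $A_i^{\pm1}$.

**Theorem.** *Deciding whether a program represents a primitive element of $F_r$ is in NP. This holds for every fixed $r\ge2$, and also when $r$ is part of the input. For an input of length $n$, the certificate is a program of length $O(r^2n^3)$.*

### Previous work

The fixed-rank statement is the main theorem of Kapovich [K], whose proof is the only earlier one I know. It rests on three results:

1. compressed cyclic reduction [Sc];
2. the free-factor criterion of Silva–Weil and Puder [SW, Pu], which yields a compressed basis;
3. Linton's compressed folding algorithm for subgroup membership [Li], which checks that this basis generates.

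The algorithmic difficulty lies in the third result. The exponent in its time bound depends on $r$, so, as [K] notes, the argument gives no uniform verifier. Kapovich also proves that the rank-two problem is in P. We do not address membership in P.

### What is new

We use a different certificate: an endomorphism with nonzero determinant that sends the input to $x_1$. It need not be surjective. This removes the membership test, and it also lets us delete letters from a certificate, which is why a shortest certificate compresses. No compressed graph is ever folded, and the verifier is uniform in $r$.

We use textbook facts about free groups: subgroups are free, any $r$ generators of a free group of rank $r$ form a basis, and ordinary Stallings folding [St]. Beyond these, the only result quoted without proof is the compressed word problem, which is a special case of both items 1 and 3 above.

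**Fact** (Lohrey [Lo]; see also [Sc]). *One can decide in polynomial time whether a program represents the identity of $F_2$.*

The same then holds uniformly in $r$, by the embedding $x_j\mapsto a^jba^{-j}$ of $F_r$ in $F(a,b)$.

## 2. The certificate

A *witness* for $g\in F$ is an endomorphism $\psi$ of $F$ such that $\psi(g)=x_1$ and the $r\times r$ matrix of exponent sums of $\psi(x_1),\dots,\psi(x_r)$ has nonzero determinant.

**Lemma 1.** *An element that has a witness is primitive.*

*Proof.* The free group $H=\psi(F)$ has $r$ generators, and its image in $\mathbb Z^r$ has rank $r$. So $H$ has rank $r$, and $\psi\colon F\to H$ is an isomorphism. Since $x_1\in H$, the covering of the rose corresponding to $H$ has a loop edge labelled $x_1$ at its base vertex. This edge lies outside every spanning tree, so $x_1$ belongs to a basis of $H$. Hence $g=\psi^{-1}(x_1)$ belongs to a basis of $F$. ∎

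It remains to show that every primitive element has a witness with a short program. Section 3 shows that a witness of exponential length suffices, and Section 4 supplies one.

## 3. A shortest witness compresses

We adapt the argument of Plandowski and Rytter [PR] for minimal solutions of word equations. Step 1 is what preserves the determinant condition. Step 3 is the standard passage from a "string attractor" to a grammar; compare [KP].

**Lemma 2.** *Let $g$ be represented by a program of length $n$, and suppose that $g$ has a witness with $|\psi(x_j)|\le K$ for all $j$. Then $g$ has a witness whose values on $x_1,\dots,x_r$ are computed by a program of length $O(n(n+\log K)^2)$.*

*Proof.* For a witness $\psi$, let $W_i$ be the reduced word for $\psi(A_i)$. Choose $\psi$ to minimize $L=\sum_{i=1}^n|W_i|$. Then $L\le n2^nK$.

For each rule $A_i=A_j^{\varepsilon}A_k^{\delta}$, free cancellation gives words $P,Q,R$ such that, letter for letter,
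$$W_j^{\varepsilon}=PQ,\qquad W_k^{\delta}=Q^{-1}R,\qquad W_i=PR.\tag{1}$$
Thus each of $P,Q,R$ has two designated occurrences, possibly inverted, in the list $W_1,\dots,W_n$. Call these occurrences *paired intervals*, and *link* their corresponding letter positions. The links generate an equivalence relation on the $L$ positions, whose classes we call *tracks*. All positions of a track carry the same generator, up to sign.

**Step 1: there are exactly $r$ tracks.** Take a new free generator $y_\tau$ for each track $\tau$. At every position of $\tau$, replace the generator by $y_\tau$, keeping the sign. This gives words $\widetilde W_i$ that still satisfy equations of the form (1). So the homomorphism $\widetilde\psi$ defined by $x_i\mapsto\widetilde W_i$ for $i\le r$ sends $A_i$ to $\widetilde W_i$ for every $i$.

The exponent-sum matrix of $\widetilde\psi$ has $r$ rows and one column for each track. It has rank $r$, because $\psi$ factors through $\widetilde\psi$. Since $W_n=x_1$, we have $\widetilde\psi(g)=y_{\tau_1}$ for some track $\tau_1$, so the column of $\tau_1$ is nonzero. Extend it to $r$ independent columns $\tau_1,\dots,\tau_r$.

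Now compose $\widetilde\psi$ with the map that sends each $y_{\tau_j}$ to $x_j$ and every other $y_\tau$ to $1$. The result is a witness. Its words arise from the $W_i$ by deleting all positions outside these $r$ tracks, renaming letters, and reducing. By minimality, nothing is deleted.

**Step 2: every subword occurs at a mark.** *Mark* the first and last positions of each nonempty paired interval, and one position of each track. There are at most $12(n-r)+r\le12n$ marks. We claim that, for every nonempty subword $U$ of any $W_i$, some occurrence of $U^{\pm1}$ in the list contains a mark.

Take an occurrence of $U$, a position $p$ in it, and a chain of links from $p$ to a mark. If the occurrence contains no mark, it lies inside every paired interval that contains $p$. The first link therefore carries it to an occurrence of $U^{\pm1}$ containing the next position of the chain. Repeating this, we meet a mark by the end of the chain at the latest.

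**Step 3: building the program.** Give letters height $0$, and give a product height one more than the larger height of its two factors. Inversion does not change height.

Any nonempty subword of a computed word of height $d$ can be computed, with height at most $d$, by adding at most $2d$ rules. Indeed, a prefix of a product $BC$ is either a prefix of $B$, or $B$ followed by a prefix of $C$. By induction, prefixes cost at most $d$ rules and do not increase height, and the same holds for suffixes. A general subword of $BC$ lies in one factor, or is a suffix of $B$ followed by a prefix of $C$.

For a mark $m$, let $B(m,h)$ be the subword formed by the positions at distance less than $2^h$ from $m$, in the word containing $m$. By Step 2, every subword of a $W_i$ of length at most $2^h$ is a subword of some $B(m,h)^{\pm1}$.

We compute all the $B(m,h)$, with height at most $2h$, by induction on $h$. Each $B(m,0)$ is a letter. Next,
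$$B(m,h+1)=U\,B(m,h)\,V,$$
where $U$ and $V$ have length at most $2^h$. They are therefore subwords of words computed at stage $h$, so $B(m,h+1)$ costs at most $8h+2$ new rules.

At stage $h=\lceil\log_2L\rceil$, we extract $W_1,\dots,W_r$ as subwords. The total number of rules is $O(n\log^2L)$. ∎

## 4. A witness of exponential length exists

We complete a primitive element to a short basis and then bound the inverse of the corresponding automorphism. Both steps come from following a subgraph through a sequence of folds.

Let $u_1,\dots,u_r$ be a basis of $F$ of total length $M$. Let $\Gamma_0$ be the wedge of $r$ cycles spelling these words. A *fold* identifies two distinct oriented edges $e,e'$ with the same origin and the same label. Folding as long as possible gives
$$\Gamma_0\to\Gamma_1\to\dots\to\Gamma_T,\qquad T<M,$$
where $\Gamma_T$ is the rose with petals $x_1,\dots,x_r$.

Write $b_1$ for the first Betti number and $\chi$ for the Euler characteristic. A fold is a homotopy equivalence if the terminal vertices $v,v'$ of $e,e'$ differ, and it lowers $b_1$ otherwise. Since $b_1(\Gamma_0)=b_1(\Gamma_T)=r$, we always have $v\ne v'$. Consequently:

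> $(*)$ The map from a subgraph $\Delta\subseteq\Gamma_t$ onto its image in $\Gamma_{t+1}$ either is a homotopy equivalence or only identifies two vertices.

Indeed, if $\Delta$ contains both $e$ and $e'$, the map is a fold with $v\ne v'$. Otherwise it identifies nothing except possibly $v$ and $v'$.

The next lemma is a weak form of a result of Federer and Jónsson [FJ]. Vertex identifications play the same role in [SW, Pu].

**Lemma 3.** *A primitive element $g$ belongs to a basis whose elements have length at most $2|g|$.*

*Proof.* Start from any basis with $u_1=g$, and let $\Delta_t\subseteq\Gamma_t$ be the image of the first cycle. It is connected, contains the base vertex, and has at most $|g|$ edges. We claim that the subgroup read along closed paths at the base vertex of $\Delta_t$ is generated by $b_1(\Delta_t)$ elements of length at most $2|g|$, one of which is $g$.

This is clear for $t=0$, and a homotopy equivalence changes nothing. Identifying $v$ with $v'$ raises $b_1$ by one and adds one generator $pq^{-1}$, where $p$ and $q$ label shortest paths in $\Delta_t$ from the base vertex to $v$ and $v'$. By $(*)$, the claim follows.

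Finally, $\Delta_T$ is a subrose. Adding the $r-b_1(\Delta_T)$ letters it omits gives $r$ generators of $F$, hence a basis. ∎

**Lemma 4.** *If $u_1,\dots,u_r$ is a basis of total length $M$, then each $x_j$ is a product of at most $4M^{40r+1}$ of the elements $u_i^{\pm1}$.*

The idea of controlling stretching by short loops comes from Algom-Kfir and Bestvina [AB]. Here it takes the form of a direct count.

*Proof.* Call a nonempty cyclically reduced closed path a *circuit*. Let $\ell_t$ be the least length of a circuit in $\Gamma_t$ that traverses both edges about to be folded, in either direction. Put $\ell_t=\infty$ if there is none.

**Step 1: for each $\ell$, at most $2r\ell$ folds have $\ell_t\le\ell$.** Carry a *painted* subgraph $\Delta$, initially empty, through the folds. Just before each fold with $\ell_t\le\ell$, paint a circuit of length at most $\ell$ through its two edges. Consider
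$$c(\Delta)=b_1(\Delta)-\chi(\Delta)\le 2b_1(\Delta)\le2r.$$
It starts at $0$, and by $(*)$ no fold decreases it.

Painting a circuit not already contained in $\Delta$ increases $c$. To see this, note that $b_1$ cannot fall. Nor can $\chi$ rise, since every new vertex meets at least two ends of new edges. If the circuit is disjoint from $\Delta$, then $b_1$ rises. Otherwise some new edge ends at an old vertex, so $\chi$ falls.

Hence new edges are painted at most $2r$ times, and at most $2r\ell$ edges are painted in all. Each fold with $\ell_t\le\ell$ lowers the number of painted edges by one, and no fold raises it. This proves Step 1.

**Step 2: the effect of one fold on length.** Let $\gamma_t$ be the reduced closed path at the base vertex of $\Gamma_t$ that represents $x_j$. Let $\lambda_t\ge1$ be its length. We show that
$$\lambda_t\le(\lambda_{t+1}+4)\,(1+20/\ell_t).\tag{2}$$

Write $\bar e$ for the reverse of $e$. Call a subpath $\bar e e'$ or $\bar e'e$ of $\gamma_t$ a *turn*, and let $k$ be the number of turns. Two turns cannot overlap, because $e,e',\bar e,\bar e'$ are distinct. They cannot be adjacent either: since $v\ne v'$, the second would be the reverse of the first.

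Deleting the turns and folding gives a path homotopic to $\gamma_{t+1}$. This path is reduced. Two surviving edges that were adjacent in $\gamma_t$ could cancel only if they formed a turn. Two that were separated by a turn could cancel only if $\gamma_t$ contained $e\bar ee'\bar e'$ or its reverse, which is impossible. Therefore
$$\lambda_t=\lambda_{t+1}+2k\qquad\text{and}\qquad k\le\lambda_{t+1}+1.$$
In particular, $\lambda_t\le5\lambda_{t+1}$.

The part of $\gamma_t$ from the start of one turn to the start of the next turn of the same kind is a circuit through both edges. Its length is at least $\ell_t$. There are two kinds of turn, so
$$k\le2+2\lambda_t/\ell_t\le2+10\lambda_{t+1}/\ell_t.$$
Substituting into $\lambda_t=\lambda_{t+1}+2k$ gives (2).

**Step 3: multiplying.** By Step 1, the $i$th smallest of $\ell_0,\dots,\ell_{T-1}$ is at least $i/(2r)$. Since $\lambda_T=1$, iterating (2) gives
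$$\lambda_0\le(1+4T)\prod_{i=1}^T\Big(1+\frac{40r}{i}\Big)\le(1+4T)\prod_{i=1}^T\Big(1+\frac1i\Big)^{40r}=(1+4T)(T+1)^{40r}\le4M^{40r+1}.$$
The path $\gamma_0$ is a concatenation of at most $\lambda_0$ of the cycles $u_i^{\pm1}$. ∎

*Remark.* Ladra, Silva and Ventura [LSV] proved a polynomial bound for inverting outer automorphisms and asked for one for automorphisms. Lemma 4 gives such a bound. By their lower bound of degree $r$, its degree is optimal up to a constant factor.

## 5. Proof of the Theorem

Let $g$ be represented by a program of length $n$. Then $r\le n$ and $|g|\le2^n$.

A certificate is a program with $r$ designated computed words, read as $\psi(x_1),\dots,\psi(x_r)$. The verifier makes two checks.

1. It substitutes the certificate into the input program and checks that $\psi(g)x_1^{-1}=1$, using the Fact.
2. It computes exponent sums rule by rule and checks that their determinant is nonzero.

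Both checks take polynomial time, since the bit length of each exponent sum is at most linear in the length of the certificate. If both succeed, then $g$ is primitive by Lemma 1.

Conversely, let $g$ be primitive. Lemma 3 gives a basis $u_1=g,u_2,\dots,u_r$ of total length $M\le r2^{n+1}$. The automorphism $\psi\colon u_i\mapsto x_i$ is a witness for $g$, and Lemma 4 gives
$$|\psi(x_j)|\le4M^{40r+1}=2^{O(rn)}.$$
By Lemma 2, some witness for $g$ is computed by a program of length $O(r^2n^3)$. The verifier accepts this program. All implied constants are independent of $r$. ∎

## References

[AB] Y. Algom-Kfir and M. Bestvina, *Asymmetry of Outer space*, Geom. Dedicata 156 (2012).

[FJ] H. Federer and B. Jónsson, *Some properties of free groups*, Trans. Amer. Math. Soc. 68 (1950).

[K] I. Kapovich, *Compressed primitivity problem in free groups*, arXiv:2607.21499 (2026).

[KP] D. Kempa and N. Prezza, *At the roots of dictionary compression: string attractors*, STOC 2018.

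[LSV] M. Ladra, P. V. Silva and E. Ventura, *Bounding the gap between a free group (outer) automorphism and its inverse*, arXiv:1212.6749.

[Li] M. Linton, *The fully compressed subgroup membership problem*, J. Algebra 628 (2023).

[Lo] M. Lohrey, *Word problems and membership problems on compressed words*, SIAM J. Comput. 35 (2006).

[PR] W. Plandowski and W. Rytter, *Application of Lempel-Ziv encodings to the solution of word equations*, ICALP 1998.

[Pu] D. Puder, *Primitive words, free factors and measure preservation*, Israel J. Math. 201 (2014).

[Sc] S. Schleimer, *Polynomial-time word problems*, Comment. Math. Helv. 83 (2008).

[St] J. R. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983).

[SW] P. V. Silva and P. Weil, *On an algorithm to decide whether a free group is a free factor of another*, RAIRO Theor. Inform. Appl. 42 (2008).
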